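\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ssh}{ssh}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[An ample completion theorem]{An ample completion theorem\\
for complexes of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the topes of any complex of oriented matroids lie in an
ample set of the same VC-dimension, as conjectured by Chepoi, Knauer
and Philibert. The ample set can be chosen so that it shatters no new
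set, and we classify all such completions by means of hyperline
sequences. As a supplement, we show that the regions of any arrangement
of topological hyperplanes are cells, which answers a question of Forge
and Zaslavsky.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Hyperplane arrangements inside a convex set, linear extensions of a
partial order, median graphs, and central or affine oriented matroids
all give rise to systems of sign vectors with two common properties,
face symmetry and strong elimination. Bandelt, Chepoi and
Knauer~\cite{BCK} took these properties as axioms and called the
resulting structure a \emph{complex of oriented matroids}, or COM. The
role of arrangements in general position is played here by the lopsided
sets of Lawrence~\cite{lawrence}, also known as \emph{ample} or
\emph{extremal} sets~\cite{BCDK,BR}.

In learning theory, a set of sign vectors is a concept class, and its
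complexity is measured by its VC-dimension. Ample sets behave very well
in this respect. An ample set of VC-dimension $d$ has a labeled sample
compression scheme of size $d$, by Moran and Warmuth~\cite{MW}, and its
dual VC-dimension is at most $2d+1$, by Chase, Chornomaz, Hanneke,
Moran and Yehudayoff~\cite{CCHMY}. Both properties pass to subsets. One
therefore asks which classes can be enlarged to an ample set without
raising the VC-dimension. For general classes an exponential increase
may be unavoidable~\cite{CCHMY}.

Chepoi, Knauer and Philibert~\cite{CKP2} conjectured that no increase
is needed for the topes of a COM. They proved this for oriented
matroids and for complexes of \emph{uniform} oriented matroids, and
they had earlier treated all partial cubes of
VC-dimension~$2$~\cite{CKP1}. Later they found compression schemes for
COMs by a method that avoids completions~\cite{CKP3}. To our knowledge,
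the conjecture itself has remained open.

We prove the conjecture in a stronger form. The topes of any COM have
an ample completion that shatters exactly the same sets
(Corollary~\ref{cor:conjecture}), and we determine all completions with
this property (Theorem~\ref{thm:main}). Our method resembles the
proof of the topological representation theorem by Bokowski, King, Mock
and Streinu~\cite{BKMS}. They describe an oriented matroid by its
\emph{hyperline sequences}, the cyclic orders in its contractions of
rank~$2$. They place a new element on these cycles and then extend it
over cells of increasing dimension. We argue similarly in the duals of all
faces of a COM at once.

Here is the geometric picture. Let $\ell_1,\dots,\ell_n$ be affine
functions on an open convex set, and record the signs that they take. A
minimal dependency $\sum c_e\ell_e=0$ among functions with a common
zero excludes two sign patterns, those of $c$ and of $-c$. Now replace
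each $\ell_e$ by $\ell_e-t_e$, where $t$ is small and generic. The
arrangement moves into general position, no region is lost, and one of
the two patterns appears. The pattern of $c$ stays excluded precisely
if $\langle c,t\rangle>0$. In a two-dimensional space of dependencies,
the minimal ones are cyclically ordered around the origin, and those
with $\langle c,t\rangle>0$ fill one half of the cycle. A general COM
offers no functions to translate. But the cycles are still there, and
we show that choosing one half of each of them, consistently, is all
that is needed.

Several ingredients have earlier sources. For a single oriented
matroid, our condition on cycles is the dual form of Las Vergnas'
criterion for single element extensions, and the lexicographic choice
is also his (\cite{LV}; \cite{bjorner}, Sections~7.1 and~7.2). In that
case Theorem~\ref{thm:main} is a relative of the Bohne--Dress theorem
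(\cite{bjorner}, Section~2.2) and of the bijections of Backman, Santos
and Yuen~\cite{BSY}. Ample sets were described by one forbidden pattern
on each minimal non-shattered set by Kusch and M\'esz\'aros~\cite{KM},
and circuits of COMs were introduced by Dorpalen-Barry, Proudfoot and
Wang~\cite{DPW}. The new point is that, in a COM, the conditions on the
cycles inside the faces are the only obstruction.

Sections~\ref{sec:COM} and~\ref{sec:ample} contain what we need about
COMs and ample sets. In Section~\ref{sec:HLS} we introduce hyperline
sequences and admissible signatures. Section~\ref{sec:easy} treats the
easier direction, in which a signature is read off from a completion.
The converse is an induction, begun in Section~\ref{sec:base} and
finished in Section~\ref{sec:general}. In Section~\ref{sec:wild} we
turn to the topological tool of~\cite{BKMS}, the generalized
Sch\"onflies theorem. We use it to answer a question of Forge and
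Zaslavsky~\cite{FZ} and to obtain COMs from possibly wild arrangements.

\section{Complexes of oriented matroids}
\label{sec:COM}

Let $E$ be a finite set. For a \term{sign vector} $X\in\{+,-,0\}^E$ we
write $X^0$ for its zero set and $\supp X=E\setminus X^0$ for its
support. The \term{composition} $X\circ Y$ equals $X$ on $\supp X$ and
$Y$ on $X^0$. The \term{separator} of $X$ and $Y$ is
$S(X,Y)=\{e\mid X_e=-Y_e\ne0\}$.

\begin{definition}[\cite{BCK}]
A non-empty set $\cL\subset\{+,-,0\}^E$ is a \term{complex of oriented
matroids} if the following holds for all $X,Y\in\cL$.
\begin{itemize}
\item[(FS)] $X\circ(-Y)\in\cL$.
\item[(SE)] For each $e\in S(X,Y)$ there is some $Z\in\cL$ with $Z_e=0$
and $Z_f=(X\circ Y)_f$ for all $f\notin S(X,Y)$.
\end{itemize}
The elements of $\cT=\cL\cap\{+,-\}^E$ are the \term{topes} of $\cL$.
\end{definition}

A COM is closed under composition, because
$X\circ Y=X\circ\bigl(-(X\circ(-Y))\bigr)$. As usual we discard the
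elements of $E$ on which all of $\cL$ vanishes. Then $\cT$ is not
empty, and $X\circ T\in\cT$ for $X\in\cL$ and $T\in\cT$. We fix such a
COM until the end of Section~\ref{sec:general}.

We call $U\subset E$ \term{central} if $U\subset X^0$ for some
$X\in\cL$.

\begin{lemma}\label{lem:central}
If $U$ is central, then $\cL|_U=\{Y|_U\mid Y\in\cL\}$ is the set of
covectors of an oriented matroid $M(U)$ on $U$. Its set of topes is
$\cT|_U$.
\end{lemma}

\begin{proof}
Let $U\subset X^0$. Then $X|_U=0$ and $(X\circ(-Y))|_U=-Y|_U$.
Composition and elimination are inherited from $\cL$. These are the
covector axioms. If $Y|_U$ has no zero, then it is the restriction of
the tope $Y\circ T$, for any $T\in\cT$.
\end{proof}

We use the following standard facts about an oriented matroid on a set
$U$ (\cite{bjorner}, Chapter~3). A circuit is always a signed circuit.
\begin{itemize}
\item[(M1)] The circuits of the restriction to $U'\subset U$ are the
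circuits with support in $U'$. Each minimal dependent set supports
exactly two circuits, $C$ and $-C$.
\item[(M2)] A vector $\tau\in\{+,-\}^S$, $S\subset U$, is the
restriction of a tope if and only if there is no circuit $C$ with
$\supp C\subset S$ that agrees with $\tau$ on $\supp C$.
\item[(M3)] An independent set is a basis if and only if no non-zero
covector vanishes on it.
\end{itemize}

\section{Ample sets}
\label{sec:ample}

Let $A\subset\{+,-\}^E$ and $S\subset E$. The set $A$ \term{shatters}
$S$ if $A|_S=\{+,-\}^S$. The largest size of a shattered set is the
\term{VC-dimension} of $A$. An \term{$S$--cube} consists of the
$2^{|S|}$ elements of $\{+,-\}^E$ that have prescribed signs outside
$S$. We say that $A$ \term{strongly shatters} $S$ if it contains an
$S$--cube. Let $\sh(A)$ and $\ssh(A)$ be the families of shattered and
of strongly shattered sets. Clearly $\ssh(A)\subset\sh(A)$. The
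sandwich theorem (see~\cite{BCDK,BR}) states that
\begin{equation}\label{eq:sandwich}
|\ssh(A)|\le|A|\le|\sh(A)|.
\end{equation}

\begin{definition}
The set $A$ is \term{ample} if $\ssh(A)=\sh(A)$. A \term{tight
completion} of $\cL$ is an ample set $A\supset\cT$ with
$\sh(A)=\sh(\cT)$.
\end{definition}

A tight completion has the VC-dimension of $\cT$.
By~\eqref{eq:sandwich} it has $|\sh(\cT)|$ elements, and no ample set
containing $\cT$ has fewer. Ample sets induce isometric subgraphs of
the cube~\cite{lawrence,BCDK}, so a tight completion is also a
completion to an ample partial cube in the sense of~\cite{CKP2}.

From now on, ``shattered'' without further specification means
shattered by $\cT$. By Lemma~\ref{lem:central} and~(M2), a subset of a
central set $U$ is shattered if and only if it is independent in
$M(U)$. Every shattered set arises in this way (compare~\cite{CKP2}).

\begin{lemma}\label{lem:basis}
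For each shattered set $S$ there is some $X\in\cL$ such that $S$ is a
basis of $M(X^0)$. In particular, $S$ is central.
\end{lemma}

\begin{proof}
We show that each $s\in\{+,-,0\}^S$ lies in $\cL|_S$, by induction on
the number of zeros of $s$. If there is none, this is the hypothesis.
If $s_e=0$, replace this entry by $+$ and by $-$. The two resulting
vectors are restrictions of elements of $\cL$, and (SE) applied to
these and to $e$ yields an element that restricts to $s$.

So some $X\in\cL$ vanishes on $S$. Choose it with $X^0$ minimal. The
set $S$ is independent in $M(X^0)$. If it were not a basis, then
by~(M3) some $Y\in\cL$ would vanish on $S$ but not on all of $X^0$, and
$X\circ Y$ would contradict the choice of $X$.
\end{proof}

A set $K\subset E$ is \term{critical} if it is not shattered but all
its proper subsets are. A \term{gap} on a critical set $K$ is an
element of $\{+,-\}^K\setminus\cT|_K$. We extend gaps by zero to sign
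vectors on $E$.

\begin{lemma}\label{lem:gap}
Let $C$ be a gap on the critical set $K$.
\begin{enumerate}
\item If $X\in\cL$ and $X_e\in\{0,C_e\}$ for all $e\in K$, then
$K\subset X^0$.
\item If $K$ is central, then the gaps on $K$ are $C$ and $-C$, and
these are the two circuits of $M(K)$.
\item If $K$ is not central, then $C$ is the only gap on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $K\cap X^0$ is a proper subset of $K$ and hence
shattered. Let $T$ be a tope that agrees with $C$ on it. Then the tope
$X\circ T$ agrees with $C$ on $K$, which is impossible.

(2) The set $K$ is a minimal dependent set of $M(K)$. Apply (M1)
and~(M2).

(3) Let $e\in K$. By Lemma~\ref{lem:basis} some $X\in\cL$ vanishes on
$K\setminus\{e\}$. As $K$ is not central, (1) gives $C_e=-X_e$. The
same holds for any other gap on $K$.
\end{proof}

In particular, for central $U$ the gaps supported in $U$ are exactly
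the circuits of $M(U)$.

\begin{definition}
A \term{signature} of $\cL$ is a set $\Sigma$ of gaps that contains
exactly one gap on each critical set. We put
\[
A(\Sigma)=\bigl\{\sigma\in\{+,-\}^E\bigm|
\text{no } C\in\Sigma \text{ agrees with $\sigma$ on } \supp C\bigr\}.
\]
\end{definition}

\begin{lemma}\label{lem:sameshatter}
Each signature $\Sigma$ satisfies $\cT\subset A(\Sigma)$ and
$\sh(A(\Sigma))=\sh(\cT)$.
\end{lemma}

\begin{proof}
No tope agrees with a gap on its support. Hence $\cT\subset A(\Sigma)$
and $\sh(\cT)\subset\sh(A(\Sigma))$. A set that is not shattered by
$\cT$ contains a critical set, and $A(\Sigma)$ misses a pattern on that
critical set.
\end{proof}

It remains to decide for which signatures $A(\Sigma)$ is ample.

\section{Hyperline sequences}
\label{sec:HLS}

The \term{corank} of a central set $U$ is $|U|$ minus the rank of
$M(U)$. Suppose that $U$ has corank $2$. The circuits of $M(U)$ are
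then the cocircuits of the dual oriented matroid, which has rank $2$
and is therefore given by oriented lines through the origin of a plane,
and possibly some loops. The cocircuits correspond to the rays of this
line arrangement. Going once around the origin, we list them as
\[
C^0,\ C^1,\ \dots,\ C^{2k-1},\qquad k\ge2,
\]
with indices modulo $2k$. This is the \term{hyperline sequence} of $U$.
It is the cyclic sequence that~\cite{BKMS} attaches to a contraction of
rank $2$, here taken in the dual of $M(Z)$ for any central
$Z\supset U$. Call $f\in U$ \term{active} if it lies in the support of
some $C^a$. The planar picture shows the following.
\begin{itemize}
\item[(H1)] $C^{a+k}=-C^a$ for all $a$.
\item[(H2)] Each active $f$ vanishes on exactly one pair $C^a$,
$C^{a+k}$. It has one and the same non-zero sign in
$C^{a+1},\dots,C^{a+k-1}$.
\item[(H3)] For each $a$ there is an active $f$ with $C^a_f=0$.
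\end{itemize}
A signature contains exactly one of $C^a$ and $C^{a+k}$, for each $a$.

\begin{definition}
A signature $\Sigma$ is \term{admissible} if, in the hyperline sequence
of each central set of corank $2$, the $k$ members of $\Sigma$ are
consecutive.
\end{definition}

Thus an admissible signature marks in each hyperline sequence the two
opposite places at which a new element could be inserted.

\begin{lemma}\label{lem:lex}
Every COM has an admissible signature.
\end{lemma}

\begin{proof}
Order $E$ totally. On each central critical set choose the gap that is
positive on the least element. On the other critical sets there is no
choice, by Lemma~\ref{lem:gap}. Let $\Sigma$ be the resulting
signature.

Consider a hyperline sequence, and let $f$ be its least active element.
By (H1) and~(H2) we can shift the indices so that $f$ is positive in
$C^1,\dots,C^{k-1}$. Since $f$ is the least element of their supports,
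these $k-1$ circuits belong to $\Sigma$. So does one of $C^0$ and
$C^k$. In both cases we have found $k$ consecutive members of $\Sigma$.
\end{proof}

\begin{example}
Four lines through a point of the plane have $8$ topes and $11$
shattered sets. The critical sets are the four triples, so there are
$16$ signatures. There is one hyperline sequence, of length $8$, and
hence there are $8$ admissible signatures. The corresponding
completions are the vertex sets of the $8$ rhombic tilings of an
octagon.
\end{example}

\section{Signatures associated to tight completions}
\label{sec:easy}

We first show that a tight completion determines an admissible
signature. The reason is that every shattered set has to carry a cube,
and a cube has few fixed signs with which to avoid the chosen gaps. We
use this in the following form.
\begin{itemize}
\item[($*$)] The $S$--cube with signs $\sigma_f$, $f\notin S$, lies in
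$A(\Sigma)$ if and only if for each $C\in\Sigma$ there is some
$f\notin S$ with $C_f=-\sigma_f$.
\end{itemize}
Indeed, if there is no such $f$, then the free signs on $S$ can be
chosen so as to agree with $C$. The converse is clear.

\begin{theorem}\label{thm:easy}
If $A$ is a tight completion of $\cL$, then $A=A(\Sigma)$ for a unique
signature $\Sigma$, and this signature is admissible.
\end{theorem}

\begin{proof}
On each critical set $K$ choose a pattern that is missing from $A|_K$.
It is a gap, since $\cT\subset A$. We obtain a signature $\Sigma$ with
$A\subset A(\Sigma)$. By~\eqref{eq:sandwich} and
Lemma~\ref{lem:sameshatter},
\[
|A(\Sigma)|\le|\sh(A(\Sigma))|=|\sh(\cT)|=|\ssh(A)|\le|A|,
\]
and so $A=A(\Sigma)$.

Let $K$ be critical and $e\in K$. The set $A$ contains a
$(K\setminus\{e\})$--cube. By~($*$), the sign of this cube at $e$ is
opposite to that of the gap on $K$ in any signature that yields $A$.
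This proves uniqueness.

Now let $C^0,\dots,C^{2k-1}$ be the hyperline sequence of a central set
$U$ of corank $2$. We claim that
\begin{equation}\label{eq:convex}
C^a,C^c\in\Sigma\ \text{ and }\ a<b<c<a+k
\quad\text{imply}\quad C^b\in\Sigma.
\end{equation}
By~(H3) there are active elements $f$ and $g$ with $C^a_f=0$ and
$C^c_g=0$. By~(H2) no circuit of $M(U)$ vanishes on both. Hence
$S=U\setminus\{f,g\}$ is independent, so it is shattered, and $A$
contains an $S$--cube. Let $\sigma_f$ and $\sigma_g$ be its signs at
$f$ and $g$. Applying~($*$) to $C^a$ and $C^c$, and then~(H2), we get
\[
\sigma_g=-C^a_g=-C^b_g,\qquad \sigma_f=-C^c_f=-C^b_f.
\]
Thus $-C^b$ agrees with the cube at both $f$ and $g$. By~($*$) it is
not in $\Sigma$, which proves~\eqref{eq:convex}.

Finally choose $a$ with $C^a\in\Sigma$ and $C^{a-1}\notin\Sigma$. Then
$C^{a+k-1}\in\Sigma$ by~(H1), and~\eqref{eq:convex} shows that $\Sigma$
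contains $C^a,\dots,C^{a+k-1}$.
\end{proof}

\section{The completion theorem --- statement and base case}
\label{sec:base}

\begin{theorem}[Completion Theorem]\label{thm:main}
Let $\cL$ be a complex of oriented matroids. The map
$\Sigma\mapsto A(\Sigma)$ is a bijection from the admissible signatures
of $\cL$ to the tight completions of $\cL$.
\end{theorem}

In view of Lemma~\ref{lem:sameshatter} and Theorem~\ref{thm:easy}, one
thing is left to prove. Given an admissible signature $\Sigma$ and a
shattered set $S$, we must find an $S$--cube in $A(\Sigma)$. We define
the cube here and verify in the next section that it lies in
$A(\Sigma)$.

By Lemma~\ref{lem:basis}, choose $X\in\cL$ such that $S$ is a basis of
$M(Z)$, where $Z=X^0$. For $f\in Z\setminus S$, the set $S\cup\{f\}$
contains exactly one minimal dependent set, and that set contains $f$.
Let $D^f$ be the member of $\Sigma$ supported on it. We put
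\begin{equation}\label{eq:cube}
\sigma_f=
\begin{cases}
X_f & \text{for } f\in E\setminus Z,\\
-D^f_f & \text{for } f\in Z\setminus S,
\end{cases}
\end{equation}
and let $Q$ be the $S$--cube with these signs.

We call a circuit $C$ of $M(Z)$ \term{conformal} if
$C_f\in\{0,\sigma_f\}$ for all $f\in Z\setminus S$. The \term{level} of
a circuit $C$ is $|\supp C\setminus S|$. It is at least $1$, because
$S$ is independent. Our aim is to show that no conformal circuit
belongs to $\Sigma$.

\begin{lemma}\label{lem:base}
No conformal circuit of level $1$ belongs to $\Sigma$.
\end{lemma}

\begin{proof}
Let $C$ be conformal with $\supp C\setminus S=\{f\}$. Then $C=\pm D^f$
and $C_f=\sigma_f=-D^f_f$. Hence $C=-D^f\notin\Sigma$.
\end{proof}

\section{The completion theorem --- general case}
\label{sec:general}

We keep the notation of the previous section. The inductive step has a
simple picture in the pseudosphere arrangement of the dual of $M(Z)$.
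The pseudospheres indexed by $Z\setminus S$ bound a simplex, and the
conformal circuits are the vertices of the arrangement that lie in it.
Those of level $j$ lie in the interior of a face of dimension $j-1$.
Lemma~\ref{lem:base} deals with the corners of the simplex. Through any
other vertex we lay a cycle of the arrangement and follow it in both
directions until it reaches the boundary of the face.

\begin{lemma}\label{lem:step}
No conformal circuit belongs to $\Sigma$.
\end{lemma}

\begin{proof}
We use induction on the level. Let $C$ be conformal and
$F=\supp C\setminus S$. By Lemma~\ref{lem:base} we may assume that
$|F|\ge2$.

The set $\supp C$ has corank $1$. The set $S\cup F$ contains it and has
corank $|F|\ge 2$, since $S$ is a basis. Adding an element to a set
raises the corank by $0$ or $1$. So there is a set $U$ of corank $2$
with
\[
\supp C\subset U\subset S\cup F.
\]
It is central, and $U\setminus S=F$. Write its hyperline sequence as
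$C^0,\dots,C^{2k-1}$ with $C^0=C$.

Each $f\in F$ is active and non-zero in $C^0$. By~(H2) it vanishes in
$C^{a(f)}$ and in $C^{a(f)-k}$ for a unique $a(f)$ with $0<a(f)<k$, and
it has the sign $C_f=\sigma_f$ at all indices strictly between these
two. Put
\[
p=\min_{f\in F}a(f),\qquad q=\max_{f\in F}a(f)-k.
\]
Then $q<0<p$ and $p-q\le k$. Both $C^p$ and $C^q$ are conformal. Each
of them vanishes on some element of $F$, so both have smaller level
than $C$. By induction, neither belongs to $\Sigma$.

If $p-q=k$, then all $a(f)$ equal $p$, and the circuit $C^p$ is
supported in the independent set $S$. This is impossible, so $p-q<k$.
Since $\Sigma$ is admissible, the terms of the hyperline sequence
outside $\Sigma$ form a block of $k$ consecutive terms. This block
contains $C^q$ and $C^p$, and therefore one of the two arcs joining
them. The longer arc has more than $k$ terms. So the block contains
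$C^q,C^{q+1},\dots,C^p$, and in particular $C=C^0\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $Q\subset A(\Sigma)$. If this fails, then by~($*$) there
is some $C\in\Sigma$ with $C_f\in\{0,\sigma_f\}$ for all $f\notin S$.
Let $K=\supp C$. For $e\in K\cap Z$ we have $X_e=0$, and for
$e\in K\setminus Z$ we have $X_e=\sigma_e=C_e$ by~\eqref{eq:cube}.
Lemma~\ref{lem:gap}(1) now gives $K\subset Z$. Hence $C$ is a conformal
circuit of $M(Z)$, in contradiction to Lemma~\ref{lem:step}.

Thus $A(\Sigma)$ strongly shatters every member of
$\sh(\cT)=\sh(A(\Sigma))$, so it is a tight completion. By
Theorem~\ref{thm:easy}, each tight completion comes from exactly one
admissible signature.
\end{proof}

Together with Lemma~\ref{lem:lex}, this proves the conjecture
of~\cite{CKP2}.

\begin{corollary}\label{cor:conjecture}
The set of topes of any complex of oriented matroids is contained in an
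ample set that shatters the same subsets of $E$, and in particular has
the same VC-dimension. \qed
\end{corollary}

The completion is explicit. Order $E$, and keep all sign vectors that
avoid the gaps, disregarding those gaps on central sets whose first
non-zero entry is negative.

Any bound for ample sets that depends only on the VC-dimension and
passes to subsets now holds for COMs. For instance, by the theorem
of~\cite{CCHMY} quoted in the introduction, the topes of a COM of
VC-dimension $d$ have dual VC-dimension at most $2d+1$.

\section{Wild arrangements}
\label{sec:wild}

In this supplement we consider the arrangements of Forge and
Zaslavsky~\cite{FZ}. Their members are flat one at a time, but no
tameness is assumed for the way in which they meet each other or
approach infinity.

A \term{topoplane} in a space $V$ homeomorphic to $\R^j$ is a subset
$H$ such that the pair $(V,H)$ is homeomorphic to $(\R^j,\R^{j-1})$.
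Let $\cH=(H_e)_{e\in E}$ be a finite family of topoplanes in $\R^d$.
Its \term{flats} are $\R^d$ and the non-empty intersections of its
members. It is an \term{arrangement of topoplanes} if, for each flat
$V$ and each $e$, the set $H_e\cap V$ is empty, equal to $V$, or a
topoplane in $V$. The intersections of the last kind form an
arrangement in $V$, the \term{restriction} to $V$. The \term{regions}
of $\cH$ are the components of $\R^d\setminus\bigcup_e H_e$, and its
\term{faces} are the regions of its restrictions to flats.

Forge and Zaslavsky obtained the usual formula for the number of
regions under the hypothesis that all regions are cells. They asked for
a proof that this hypothesis always holds. We give one, using only the
definition above and two theorems of M.~Brown. The generalized
Sch\"onflies theorem~\cite{brown} says that a bicollared
$(d-1)$--sphere in $\mathbb S^d$ bounds a closed ball on either side.
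The monotone union theorem~\cite{brown3} says that the union of an
increasing sequence of open $d$--cells is an open $d$--cell. The next
lemma is close to results of Cantrell~\cite{cantrell} on spheres that
are locally flat outside one point. We include a direct proof for all
dimensions.

\begin{lemma}\label{lem:split}
Let $R\subset\R^d$ be an open set homeomorphic to $\R^d$, and let $F$
be a component of $R\cap\R^{d-1}$ that is homeomorphic to $\R^{d-1}$.
Then $R\setminus F$ has two components, and both are homeomorphic to
$\R^d$. One of them contains the points just below $F$, and the other
contains the points just above $F$.
\end{lemma}

\begin{proof}
For $x\in F$ let $\varepsilon(x)$ be the minimum of $1$ and half the
distance from $x$ to $\R^d\setminus R$. Then
$c(x,t)=(x,t\,\varepsilon(x))$ embeds $F\times[-1,1]$ in $R$. Its image
is closed in $R$, because $F$ is closed in $R$ and $\varepsilon$ tends
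to $0$ at the boundary of $R$. The image of $F\times(-1,1)$ is open. So
we get a continuous map $R\to\R/2\mathbb Z$ by sending $c(x,t)$ to $t$
and all other points to $1$. As $R$ is simply connected and $F$ is
connected, this map lifts to a function $\theta\colon R\to\R$ with
$\theta(c(x,t))=t$. For $|t|<1$ we have
$\theta^{-1}(t)=c(F\times\{t\})$. Hence $R\setminus F$ is the disjoint
union of the open sets $P=\{\theta<0\}$ and $\{\theta>0\}$. By symmetry
it suffices to show that $P$ is an open cell.

Let $K\subset P$ be compact. Choose $0<\delta<1/3$ with
$\theta<-2\delta$ on $K$, and choose a closed $d$--ball $D\subset R$
with $K$ in its interior. The set $D\cap\theta^{-1}(-2\delta)$ is
compact. So it lies in $G'=c(G\times\{-2\delta\})$ for some closed ball
$G\subset F$ that is round in the coordinates $F\cong\R^{d-1}$.
Consider the two $d$--balls
\[
B_-=c(G\times[-3\delta,-2\delta]),\qquad
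B_+=c(G\times[-2\delta,-\delta]).
\]
The boundary of $B_-$ is bicollared. By the generalized Sch\"onflies
theorem, the complement $B$ of the interior of $B_-$ in the sphere
$R\cup\{\infty\}$ is a closed ball. Reflecting the collar coordinate at
$-2\delta$ gives a homeomorphism $\partial B\to\partial B_+$ that fixes
$G'$ pointwise. By coning, we extend it to a homeomorphism
$\phi\colon B\to B_+$.

Define $h\colon D\to P$ to be the identity where $\theta\le-2\delta$,
and to be $\phi$ where $\theta\ge-2\delta$. The two definitions agree
on the overlap, which lies in $G'$. Points with $\theta>-2\delta$ are
sent to $B_+\setminus G'$, where again $\theta>-2\delta$. Hence $h$ is
an embedding, and it fixes $K$. By invariance of domain, the image of
the interior of $D$ is an open cell. It contains $K$ and has compact
closure in $P$.

Applying this repeatedly to a compact exhaustion, we write $P$ as the
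union of an increasing sequence of open cells. So $P$ is an open cell.
\end{proof}

\begin{theorem}\label{thm:cells}
An arrangement of topoplanes has finitely many faces, and each of them
is an open cell.
\end{theorem}

\begin{proof}
It suffices to treat regions. We use induction on $d$ and on $|E|$, the
case $E=\emptyset$ being trivial. Let $e\in E$. We may assume that
$H_e$ differs from the other topoplanes and that $H_e=\R^{d-1}$. By
induction, the other topoplanes have finitely many regions, and these
are cells. Let $R$ be one of them. The components of $R\cap H_e$ are
regions of the restriction to $H_e$. By induction they are finitely
many cells of dimension $d-1$. We remove them from $R$ one after the
other. By Lemma~\ref{lem:split}, each removal splits one $d$--cell into
two $d$--cells. The cells that remain at the end are the regions of
$\cH$ in $R$.
\end{proof}

Now choose a positive side of each topoplane. Each point of $\R^d$ then
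has a sign vector. Let $\cL(\cH)$ be the set of these sign vectors. The
points with a given sign vector in $\cL(\cH)$ form a \term{sign class}.
We call $\cH$ \term{crossing} if each flat $V$ in which $H_e\cap V$ is
a topoplane meets both sides of $H_e$. This property passes to
subarrangements and to restrictions.

\begin{theorem}\label{thm:wildCOM}
If $\cH$ is crossing, then $\cL(\cH)$ is a complex of oriented
matroids, and the sign classes are the faces of $\cH$.
\end{theorem}

\begin{proof}
We first prove two claims by induction on $d$ and $|E|$. Each sign
class is connected, and hence is a face. If all topoplanes contain a
point $x$, then each sign class has $x$ in its closure.

Let $R$ be a sign class of the subarrangement without $H_e$. It is an
open cell in a flat $V$, by induction and Theorem~\ref{thm:cells}. If
$H_e$ contains $V$ or misses $R$, then $R$ is a sign class of $\cH$.
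Otherwise $F=R\cap H_e$ is a sign class of the restriction to $H_e$, so
it is a cell that satisfies both claims. By Lemma~\ref{lem:split},
applied in $V$, the set $R\setminus F$ has two components, and both
have $F$ in their closure. They lie on different sides of $H_e$,
because $\cH$ is crossing. This proves the claims.

Let $X,Y\in\cL(\cH)$, and let $x$ have sign vector $X$. By the second
claim, applied to the subarrangement indexed by $X^0$, there are points
arbitrarily close to $x$ whose signs on $X^0$ are those of $Y$. Hence
$X\circ Y\in\cL(\cH)$. The vectors $X\circ Y$ and $Y\circ X$ agree
outside $S(X,Y)$. So they occur in one sign class of the subarrangement
indexed by $E\setminus S(X,Y)$. This class is connected and therefore
meets $H_e$ for each $e\in S(X,Y)$. This is (SE).

The argument for composition also yields (FS), once we know that
$\cL(\cH)=-\cL(\cH)$ whenever the topoplanes have a common point. We
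prove this by induction on $|E|$. Let $0\ne Y\in\cL(\cH)$. Among the
non-zero $Z\in\cL(\cH)$ that agree with $Y$ on $\supp Z$, choose one of
minimal support.

Suppose that some $W\in\cL(\cH)$ has
$\emptyset\ne\supp W\subsetneq\supp Z$, and take such a $W$ with
$S(Z,W)$ minimal. The choice of $Z$ shows that there is some
$e\in S(Z,W)$. By (SE) we find $W'$ with
$\supp W'\subset\supp Z\setminus\{e\}$ that agrees with $Z$ outside
$S(Z,W)$. It is non-zero and has a smaller separator with $Z$. This is
a contradiction, so there is no such $W$.

Let $V$ be the flat $\bigcap_{e\in Z^0}H_e$. For each $e\in\supp Z$,
all points of the topoplane $H_e\cap V$ have sign vector $0$, by what
we have just shown. So these topoplanes of $V$ coincide. As $\cH$ is
crossing, their two sides have sign vectors $Z$ and $-Z$. By induction,
some $W\in\cL(\cH)$ agrees with $-Y$ on $Z^0$. Then
$-Y=(-Z)\circ W\in\cL(\cH)$.
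\end{proof}

By Corollary~\ref{cor:conjecture}, the sign vectors of the regions of a
crossing arrangement therefore have a tight completion. We obtain the
combinatorics of general position without having to move any of the
topoplanes.

\end{document}
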